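\documentclass{amsart}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{thma}{Theorem}
\renewcommand{\thethma}{\Alph{thma}}

\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\TT}{\mathbb T}
\newcommand{\DD}{\mathbb D}
\DeclareMathOperator{\artanh}{artanh}
\DeclareMathOperator{\arsinh}{arsinh}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\adj}{adj}
\let\Re\relax
\DeclareMathOperator{\Re}{Re}

\begin{document}

\title[Hausdorff--Young inequality for the inverse $SU(2)$ transform]
{Hausdorff--Young inequality for the inverse\\ $SU(2)$ nonlinear Fourier transform}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{nonlinear Fourier transform, Hausdorff--Young inequality, focusing nonlinear Schr\"odinger equation, quantum signal processing}

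\begin{abstract}
Muscalu, Tao and Thiele asked whether the nonlinear Fourier transform satisfies the Hausdorff--Young inequality with a constant that does not depend on the exponent. For the direct $SU(1,1)$ transform this was recently proven by Suragan. We solve the corresponding problem for the inverse $SU(2)$ transform, which appears in quantum signal processing and in the theory of the focusing nonlinear Schr\"odinger equation. The inequality holds for all $1\leq p\leq 2$ with a constant smaller than $3/2$, both on $\ZZ$ and on $\RR$. The data are not required to be small or to stay away from modulus one, and solitons are allowed. At $p=1$ we get a sharp bound for the amplitude of a potential in terms of conserved quantities.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Christ and Kiselev~\cite{CK} showed that the scattering transform of a one-dimensional Dirac operator, now usually called the $SU(1,1)$ nonlinear Fourier transform, satisfies a Hausdorff--Young inequality. If $1/a$ is the transmission coefficient of a potential $q$, then
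\begin{equation}\label{eq:direct}
  \bigl\|(\log|a|^2)^{1/2}\bigr\|_{p'}\leq C(p)\|q\|_p,\qquad 1\leq p<2,\quad \tfrac1p+\tfrac1{p'}=1.
\end{equation}
Their constant blows up as $p\to2$, although at $p=2$ the two sides are related by a Plancherel identity. Muscalu, Tao and Thiele~\cite{MTT} asked whether $C(p)$ can be chosen bounded. This was confirmed in a Cantor group model by Kova\v c~\cite{Kovac}, and for the transform itself in a recent work of Suragan~\cite{Suragan}.

For the linear Fourier transform the same inequality also controls the inverse. In the nonlinear theory the inverse is a different map, computed by solving a Riemann--Hilbert problem, and~\eqref{eq:direct} says nothing about it. The inverse is of particular interest for the group $SU(2)$. On $\RR$ it recovers a solution of the focusing nonlinear Schr\"odinger equation from its scattering data~\cite{ZS,FT}. On $\ZZ$, where the theory was developed by Tsai~\cite{Tsai}, it computes the phase factors of quantum signal processing, as was discovered by Alexis, Mnatsakanyan and Thiele~\cite{AMT}. We refer to~\cite{AT} for a survey.

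The $SU(2)$ transform of a sequence is a pair of functions $(a,b)$ on the unit circle with $|a|^2+|b|^2=1$. Two things make it hard to estimate the sequence in terms of $b$. First, the Riemann--Hilbert problem degenerates when $|b|$ approaches $1$. The inverse was constructed in~\cite{AMT} for $\|b\|_\infty<2^{-1/2}$. Alexis, Lin, Mnatsakanyan, Thiele and Wang~\cite{ALMTW} extended the construction to all $b$ satisfying the Szeg\H o condition, and proved a Lipschitz estimate from $L^2$ to $\ell^\infty$ with a constant of order $\eta^{-3}$ under the assumption $\|b\|_\infty\leq1-\eta$. Second, there are non-zero sequences, the solitons, for which $b=0$. Both obstacles are real. In particular, the literal inverse of~\eqref{eq:direct}, with the size of the data measured by $(\log|a|^{-2})^{1/2}$, is false for every $p<2$ even in the absence of solitons (see Section~\ref{subsec:positive}).

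In this paper we show that the inverse inequality holds with a uniform constant once the data are measured in the hyperbolic metric. All solitons together contribute a single additive term. We are not aware of an earlier statement of this inequality, either as a theorem or as a conjecture.

\subsection{Main result: sequences}

Let $\TT$ be the unit circle with the Haar probability measure, and let $\DD$ be the open unit disc. For a function $g$ we put $g^*(z)=\overline{g(1/\bar z)}$, so that $g^*=\bar g$ on $\TT$. We abbreviate
\[
  (a,b)=\begin{pmatrix}a&b\\-b^*&a^*\end{pmatrix}.
\]
The nonlinear Fourier transform of $F\in\ell^2(\ZZ)$ is the $SU(2)$-valued function on $\TT$ given by
\begin{equation}\label{eq:def}
  (a,b)=\prod_{n\in\ZZ}\frac{(1,F_nz^n)}{\sqrt{1+|F_n|^2}},
\end{equation}
where $n$ increases from left to right and the product converges in $L^2(\TT)$. Define
\begin{equation}\label{eq:sizes}
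  \sigma_n=\arsinh|F_n|,\qquad \rho=\artanh|b|,\qquad
  m=\sum_n\log\cosh\sigma_n-\int_\TT\log\cosh\rho .
\end{equation}
The number $m$ is the defect in the Plancherel identity, and we call it the \emph{soliton mass}. It is non-negative. It vanishes exactly when $a^*$ is an outer function in $\DD$, which is the case considered in~\cite{AMT,ALMTW}. Finally, put
\begin{equation}\label{eq:Cp}
  C_p=(p-1)^{1-p}\,p^{\,p-2},\qquad 1\leq p\leq2,
\end{equation}
with the convention $0^0=1$. We have $C_1=C_2=1$ and $C_p\leq e^{1/e}<3/2$. Numerically, the maximum of $C_p$ is about $1.2$.

\begin{thma}\label{thma:sequences}
For every $F\in\ell^2(\ZZ)$ and every $1\leq p\leq2$ we have
\[
  \bigl\|(\sigma-m)_+\bigr\|_{\ell^{p'}(\ZZ)}\leq C_p\,\|\rho\|_{L^p(\TT)}.
\]
In particular, if $a^*$ is outer, then $\bigl\|\arsinh|F|\bigr\|_{p'}\leq C_p\bigl\|\artanh|b|\bigr\|_p$.
\end{thma}

The constant is optimal for $p=1$ and $p=2$. For $1<p<2$ the optimal constant lies between $1$ and $C_p$, and we have not been able to determine it.

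\subsection{Main result: potentials on the line}

Given $q\in L^1(\RR)$ and $\xi\in\RR$, let $G(x,\xi)\in SU(2)$ solve
\begin{equation}\label{eq:ZS}
  \partial_xG=GX,\qquad X(x,\xi)=\begin{pmatrix}0&q(x)e^{2\pi i\xi x}\\-\overline{q(x)}e^{-2\pi i\xi x}&0\end{pmatrix},\qquad G(-\infty,\xi)=I,
\end{equation}
and let $a(\xi),b(\xi)$ be the entries of the first row of $G(+\infty,\xi)$. For $q\in L^1\cap L^2$ we define
\[
  \rho=\artanh|b|,\qquad m=\tfrac12\|q\|_2^2-\int_\RR\log\cosh\rho\,d\xi.
\]

\begin{thma}\label{thma:line}
Assume that $q,q'\in L^1(\RR)$. Then $m\geq0$, and for every $1\leq p\leq2$ we have
\begin{align}
  \bigl\|(|q|-m)_+\bigr\|_{p'}&\leq C_p\|\rho\|_p,\label{eq:B1}\\
  \|q\|_{p'}&\leq2\|b\|_p+\|q\|_2^{2/p}.\label{eq:B2}
\end{align}
Moreover,
\begin{equation}\label{eq:B3}
  \|q\|_\infty\leq\int_\RR\log(1+|b|)\,d\xi+\tfrac12\|q\|_2^2,
\end{equation}
with equality for $q(x)=\alpha\sech x$ whenever $0\leq\alpha\leq1$.
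\end{thma}

If $q(t,x)$ is a Schwartz solution of the focusing equation $i\partial_tq+\partial_x^2q+2|q|^2q=0$, then $|b|$ and $\|q\|_2$ do not depend on $t$, see~\cite{ZS,FT}. Thus Theorem~\ref{thma:line} bounds the solution at all times, with no assumption on its eigenvalues or spectral singularities. For $b=0$ the inequality~\eqref{eq:B3} is the classical bound on the amplitude of a multi-soliton. Its analogue for finite-gap solutions was proven by Bertola and Tovbis~\cite{BT} and by Wright~\cite{Wright}.

\subsection{Discussion of the proof}

The argument has three steps. In the first one we cut the product~\eqref{eq:def} at a site $n$ and arrange the entries of the two halves into a holomorphic matrix $A_n$. This is a form of the Riemann--Hilbert factorization of~\cite{Tsai,AMT,ALMTW}. The Gram matrix of the rows of $A_n$ records $b$ on the circle and records $F_n$ at the origin.

In the second step we compare two such matrices. We use that the hyperbolic distance between two flat Hermitian metrics is subharmonic, a principle that we learned from the works of Donaldson~\cite{Donaldson} and Coifman and Semmes~\cite{CS}. It shows that, up to the soliton masses, the inverse transform is a contraction from $L^1$ to $\ell^\infty$ for the Beltrami--Klein metric on $\DD$, see Proposition~\ref{prop:comparison}.

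In the last step we compare $b$ with its radial truncations and interpolate with the Plancherel identity. The fact that a Lipschitz bound at one endpoint can replace linearity is the basis of nonlinear interpolation, as developed by Peetre~\cite{Peetre} and Tartar~\cite{Tartar}. We carry out the computation in a way that loses nothing as $p\to1$ or $p\to2$.

\subsection{Organization of the paper}

Section~\ref{sec:prelim} collects standard facts, with proofs included to keep the paper self-contained. The comparison inequality and its consequences are proven in Section~\ref{sec:comparison}, and Theorems~\ref{thma:sequences} and~\ref{thma:line} are deduced in Section~\ref{sec:proof}. Section~\ref{sec:examples} treats the cases of equality and quantum signal processing.

\section{Preliminaries on the nonlinear Fourier transform}\label{sec:prelim}

The material of Sections~\ref{subsec:finite}--\ref{subsec:ell2} can be found in~\cite{Tsai,AMT}. Throughout the paper we use the multiplication rule
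\begin{equation}\label{eq:mult}
  (a_1,b_1)(a_2,b_2)=(a_1a_2-b_1b_2^*,\ a_1b_2+b_1a_2^*)
\end{equation}
and the notation
\[
  E=\sum_n\log\cosh\sigma_n=\tfrac12\sum_n\log(1+|F_n|^2),\qquad f_n=\frac{F_n}{\sqrt{1+|F_n|^2}}.
\]
Note that $|f_n|=\tanh\sigma_n$, and that $|a|=1/\cosh\rho$ on $\TT$.

\subsection{Finitely supported sequences}\label{subsec:finite}

\begin{lemma}\label{lemma:finite}
Assume that $F$ is supported in $[n,N]$. Then $a^*$ is a polynomial with $a^*(0)=e^{-E}$. The function $b$ is a linear combination of $z^n,\dots,z^N$, and its coefficient at $z^n$ is $e^{-E}F_n$. Moreover, $m=\sum\log(1/|\zeta|)$, where the sum is over the zeros $\zeta\in\DD$ of $a^*$, counted with multiplicity.
\end{lemma}

\begin{proof}
When we expand~\eqref{eq:def}, every term is of the form
\[
  \pm e^{-E}F_{j_1}\overline{F_{j_2}}F_{j_3}\cdots\,z^{j_1-j_2+j_3-\dots},\qquad j_1<j_2<\dots<j_k,
\]
with $k$ even for $a$ and $k$ odd for $b$. If $k\geq2$ is even, the exponent is negative. If $k$ is odd, the exponent lies in $[j_1,j_k]$, and it is larger than $j_1$ unless $k=1$. This proves the claims about $a^*$ and $b$. The last claim is Jensen's formula for $a^*$.
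\end{proof}

\subsection{Layer stripping}

\begin{lemma}\label{lemma:inverse}
Let $b$ be a Laurent polynomial with $\max_\TT|b|<1$. Then there is a finitely supported sequence with transform $(a,b)$ such that $a^*$ has no zeros in $\overline\DD$. In particular, its soliton mass is zero.
\end{lemma}

\begin{proof}
The Fej\'er--Riesz theorem gives a polynomial $a^*$ without zeros in $\overline\DD$ such that $a^*(0)>0$ and $aa^*+bb^*=1$. We show that any pair with $a^*$ a polynomial, $a^*(0)>0$ and $aa^*+bb^*=1$ is the transform of a sequence supported between the lowest exponent $n$ and the highest exponent $N$ of $b$.

If $b=0$, then $a=1$ and we take the zero sequence. Otherwise, comparing the top degrees of $aa^*$ and $bb^*$ we get $\deg a^*=N-n$. Let $F_n$ be the coefficient of $b$ at $z^n$ divided by $a^*(0)$, and put
\[
  (\tilde a,\tilde b)=\frac{(1,-F_nz^n)(a,b)}{\sqrt{1+|F_n|^2}}=\frac{(a+F_nz^nb^*,\ b-F_nz^na^*)}{\sqrt{1+|F_n|^2}}.
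\]
Then $\tilde a^*$ is a polynomial, $\tilde a^*(0)>0$, $\tilde a\tilde a^*+\tilde b\tilde b^*=1$, and all exponents of $\tilde b$ lie in $[n+1,N]$. The claim follows by induction on $N-n$.
\end{proof}

\subsection{Square summable sequences}\label{subsec:ell2}

If $F$ is finitely supported, then Lemma~\ref{lemma:finite} gives
\[
  \int_\TT\bigl(|a-1|^2+|b|^2\bigr)=2(1-e^{-E})\leq\|F\|_2^2.
\]
Since all factors in~\eqref{eq:def} are unitary, it follows that for $F\in\ell^2$ the transforms of the truncations $F1_{[-N,N]}$ converge in $L^2(\TT)$, and almost everywhere along a subsequence. In the limit $a^*$ is a bounded holomorphic function in $\DD$ with $a^*(0)=e^{-E}$. Therefore $m=\int_\TT\log|a|-\log a^*(0)$ is non-negative, and it vanishes if and only if $a^*$ is outer. In particular, $\rho\in L^1(\TT)$.

\subsection{The Beltrami--Klein metric}

The hyperbolic distance $d$ in the Beltrami--Klein model is given by
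\[
  \cosh d(u,v)=\frac{1-\Re u\bar v}{\sqrt{(1-|u|^2)(1-|v|^2)}},\qquad u,v\in\DD.
\]
It is invariant under rotations, and $d(\omega\tanh s,\omega\tanh t)=|s-t|$ for $\omega\in\TT$ and $s,t\in\RR$. In particular, $d(b,0)=\rho$ and $d(f_n,0)=\sigma_n$. Put
\[
  W(u)=\begin{pmatrix}1&\bar u\\u&1\end{pmatrix}.
\]
We write $M^\dagger$ for the Hermitian adjoint of a matrix $M$ and $\|M\|$ for its operator norm. For an invertible $2\times2$ matrix $M$ let $\delta(M)$ be the logarithm of the ratio of its largest and smallest singular values. Thus
\begin{equation}\label{eq:delta}
  \delta(M)=2\log\|M\|-\log|\det M|,\qquad \cosh\delta(M)=\frac{\tr MM^\dagger}{2|\det M|},
\end{equation}
and $\delta(M)$ does not change if $M$ is multiplied by a non-zero scalar.

\begin{lemma}\label{lemma:klein}
Let $u,v\in\DD$. Assume that $AA^\dagger=D_1W(u)D_1$ and $BB^\dagger=D_2W(v)D_2$, where $D_1,D_2$ are positive diagonal matrices. Then $\delta(B^{-1}A)\geq d(u,v)$, with equality if $D_1=D_2$.
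\end{lemma}

\begin{proof}
Write $M=B^{-1}A$ and $D_2^{-1}D_1=\diag(s,t)$. Since $W(v)^{-1}=W(-v)/(1-|v|^2)$, we have
\[
  \tr MM^\dagger=\tr\bigl((BB^\dagger)^{-1}AA^\dagger\bigr)=\frac{s^2+t^2-2st\Re u\bar v}{1-|v|^2},\qquad
  |\det M|=st\sqrt{\frac{1-|u|^2}{1-|v|^2}}.
\]
It remains to use~\eqref{eq:delta} and the inequality $s^2+t^2\geq2st$.
\end{proof}

\section{Comparison of two transforms}\label{sec:comparison}

\subsection{The matrix attached to a site}

Let $F$ be finitely supported and fix $n\in\ZZ$. Denote by $(a_-,b_-)$ and $(a_+,b_+)$ the transforms of the restrictions of $F$ to $(-\infty,n-1]$ and $[n,\infty)$ respectively. Define
\[
  A_n=\begin{pmatrix}a_-^*&z^nb_-^*\\z^{-n}b_+&a_+^*\end{pmatrix}.
\]

\begin{lemma}\label{lemma:An}
The entries of $A_n$ are polynomials in $z$, and $\det A_n=a^*$. Moreover,
\[
  A_nA_n^\dagger=W(z^{-n}b)\quad\text{on }\TT,\qquad A_n(0)A_n(0)^\dagger=DW(f_n)D
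\]
for some positive diagonal matrix $D$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lemma:finite} all exponents of $b_+$ are at least $n$, and all exponents of $b_-^*$ are at least $1-n$. Hence the entries are polynomials, and
\[
  A_n(0)=\begin{pmatrix}s&0\\tF_n&t\end{pmatrix},\qquad s=a_-^*(0)>0,\quad t=a_+^*(0)>0.
\]
This gives the identity at the origin with $D=\diag(s,t\sqrt{1+|F_n|^2})$.

Applying~\eqref{eq:mult} to $(a,b)=(a_-,b_-)(a_+,b_+)$ we get
\[
  a^*=a_-^*a_+^*-b_-^*b_+,\qquad b=a_-b_++b_-a_+^*.
\]
The first formula says that $\det A_n=a^*$. On $\TT$ both rows of $A_n$ are unit vectors, and by the second formula the lower left entry of $A_nA_n^\dagger$ equals $z^{-n}b$.
\end{proof}

\subsection{The comparison inequality}

Given a second sequence $\tilde F$, we mark all objects attached to it with a tilde.

\begin{prop}\label{prop:comparison}
Let $F$ and $\tilde F$ be finitely supported. Then for every $n\in\ZZ$
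\[
  |\sigma_n-\tilde\sigma_n|\leq d(f_n,\tilde f_n)\leq\int_\TT d(b,\tilde b)+m+\tilde m.
\]
\end{prop}

\begin{proof}
The first inequality is the triangle inequality. For the second one consider the polynomial matrix $M=\adj(\tilde A_n)A_n$, where $\adj$ denotes the adjugate. We have $\det M=a^*\tilde a^*$, and $\delta(M)=\delta(\tilde A_n^{-1}A_n)$ wherever $\det M\neq0$. The function $\log\|M\|$ is subharmonic, so
\[
  2\log\|M(0)\|\leq\int_\TT2\log\|M\|.
\]
By Jensen's formula and Lemma~\ref{lemma:finite},
\[
  \log|\det M(0)|=\int_\TT\log|\det M|-m-\tilde m.
\]
Subtracting and using~\eqref{eq:delta}, we obtain
\[
  \delta(M(0))\leq\int_\TT\delta(M)+m+\tilde m.
\]
Lemmas~\ref{lemma:klein} and~\ref{lemma:An} show that $\delta(M(0))\geq d(f_n,\tilde f_n)$. They also show that $\delta(M)=d(z^{-n}b,z^{-n}\tilde b)=d(b,\tilde b)$ on $\TT$, outside the finitely many zeros of $\det M$.
\end{proof}

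\begin{lemma}\label{lemma:L2}
If $F$ is finitely supported and $m=0$, then $\|\sigma\|_2\leq\|\rho\|_2$.
\end{lemma}

\begin{proof}
Put $s=\|\rho\|_2$. Proposition~\ref{prop:comparison} with $\tilde F=0$ gives $\sigma_n\leq\|\rho\|_1\leq s$ for every $n$, so we may assume that $s>0$. The function $L(u)=\log\cosh\sqrt u$ vanishes at $0$, and it is concave because $L'(u)=\tanh\sqrt u/(2\sqrt u)$ decreases. Hence $\sigma_n^2\leq s^2L(\sigma_n^2)/L(s^2)$. Summing over $n$ and using first $m=0$ and then Jensen's inequality, we get
\[
  \sum_n\sigma_n^2\leq\frac{s^2}{L(s^2)}\int_\TT L(\rho^2)\leq s^2.\qedhere
\]
\end{proof}

\subsection{Truncation of the data}

For $\lambda>0$ define
\[
  \tau(\lambda)=m+\int_\TT(\rho-\lambda)_+.
\]
In order to pass to limits we also write this as
\begin{equation}\label{eq:tau}
  \tau(\lambda)=E-\int_\TT\varphi_\lambda(|b|),\qquad\text{where}\quad\varphi_\lambda(\tanh s)=\log\cosh s-(s-\lambda)_+.
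\end{equation}
The function $\varphi_\lambda$ extends continuously to $[0,1]$ with $\varphi_\lambda(1)=\lambda-\log2$, and $\varphi_\lambda(u)=O(u^2)$ as $u\to0$. The function $u\mapsto\min(\artanh u,\lambda)^2$ is also continuous on $[0,1]$ and is $O(u^2)$.

\begin{prop}\label{prop:truncation}
For every $F\in\ell^2(\ZZ)$ and every $\lambda>0$ we have
\begin{equation}\label{eq:truncation}
  \sum_n\bigl(\sigma_n-\tau(\lambda)\bigr)_+^2\leq\int_\TT\min(\rho,\lambda)^2.
\end{equation}
\end{prop}

\begin{proof}
Assume first that $F$ is finitely supported. Put $b_\lambda=b$ where $|b|\leq\tanh\lambda$, and $b_\lambda=(b/|b|)\tanh\lambda$ elsewhere. This function is continuous, and
\[
  d(b,b_\lambda)=(\rho-\lambda)_+,\qquad\artanh|b_\lambda|=\min(\rho,\lambda).
\]
The Fej\'er means of $b_\lambda$ are bounded by $\tanh\lambda$ and converge to $b_\lambda$ uniformly. So, given $\varepsilon>0$, there is a Laurent polynomial $\tilde b$ with $\max_\TT|\tilde b|<1$ and $d(\tilde b,b_\lambda)\leq\varepsilon$ on $\TT$. Let $\tilde F$ be the sequence given by Lemma~\ref{lemma:inverse}. Since $\tilde m=0$, Proposition~\ref{prop:comparison} yields
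\[
  \sigma_n\leq\tilde\sigma_n+\tau(\lambda)+\varepsilon\qquad\text{for all }n.
\]
By Lemma~\ref{lemma:L2},
\[
  \sum_n\bigl(\sigma_n-\tau(\lambda)-\varepsilon\bigr)_+^2\leq\|\tilde\sigma\|_2^2\leq\|\tilde\rho\|_2^2\leq\int_\TT\bigl(\min(\rho,\lambda)+\varepsilon\bigr)^2.
\]
Letting $\varepsilon\to0$ we get~\eqref{eq:truncation}.

For a general $F$, apply~\eqref{eq:truncation} to $F1_{[-N,N]}$ and let $N\to\infty$ along a subsequence for which the transforms converge almost everywhere. By~\eqref{eq:tau} and bounded convergence, $\tau(\lambda)$ and the right-hand side converge to the corresponding quantities for $F$. Fatou's lemma applied to the left-hand side finishes the proof.
\end{proof}

\section{Proof of the main results}\label{sec:proof}

It remains to integrate~\eqref{eq:truncation} in $\lambda$ and to transfer it to the line. The integration is the same in both settings.

\begin{lemma}\label{lemma:interpolation}
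Let $u$ and $g$ be non-negative measurable functions on two $\sigma$-finite measure spaces. Assume that for every $\lambda>0$
\begin{equation}\label{eq:hyp}
  \int\bigl(u-\|(g-\lambda)_+\|_1\bigr)_+^2\leq\int\min(g,\lambda)^2.
\end{equation}
Then $\|u\|_{p'}\leq C_p\|g\|_p$ for every $1\leq p\leq2$.
\end{lemma}

\begin{proof}
We may assume that $0<\|g\|_p<\infty$. The hypothesis is preserved if $u$ and $g$ are multiplied by the same constant, so we may also assume that $\|g\|_p=1$.

If $p=1$, then~\eqref{eq:hyp} gives $\int(u-1)_+^2\leq\lambda$, and we let $\lambda\to0$. If $p=2$, then $\|(g-\lambda)_+\|_1\leq1/\lambda$, and we let $\lambda\to\infty$.

Now let $1<p<2$ and $r=p'$. We will use the relations $(p-1)(r-1)=1$ and $(p-1)(r-2)=2-p$. Put
\[
  c=\sup_{t>1}\frac{t-1}{t^p}=\frac{(p-1)^{p-1}}{p^p}.
\]
Then $(g-\lambda)_+\leq c\lambda^{1-p}g^p$. Taking $\lambda=s^{1-r}$ in~\eqref{eq:hyp}, we obtain
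\[
  \int(u-cs)_+^2\leq\int\min(g,s^{1-r})^2,\qquad s>0.
\]
Multiply this by $s^{r-3}$ and integrate over $s\in(0,\infty)$. For the left-hand side we have
\[
  \int_0^\infty(u-cs)_+^2\,s^{r-3}\,ds=\frac{2c^{2-r}u^r}{r(r-1)(r-2)}.
\]
For the right-hand side, splitting the integral at $s=g^{1-p}$, we have
\[
  \int_0^\infty\min(g,s^{1-r})^2\,s^{r-3}\,ds=\frac{g^p}{r-2}+\frac{g^p}{r}=\frac{2(r-1)g^p}{r(r-2)}.
\]
Therefore
\[
  \|u\|_r^r\leq(r-1)^2c^{r-2}=(p-1)^{-p}p^{-p(r-2)}=C_p^r.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thma:sequences}]
By Proposition~\ref{prop:truncation}, the functions $u=(\sigma-m)_+$ and $g=\rho$ satisfy~\eqref{eq:hyp}.
\end{proof}

We now turn to the line. Assume that $q,q'\in L^1(\RR)$, so that $q$ is bounded, continuous and square integrable. For $0<h\leq1$ put $F_n=hq(nh)$. Comparing Riemann sums with integrals, we see that $F\in\ell^1$ and that, as $h\to0$,
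\begin{equation}\label{eq:riemann}
  \sum_n|F_{n+1}-F_n|\leq h\|q'\|_1,\qquad\frac1h\sum_n|F_n|^2\to\|q\|_2^2,\qquad\frac Eh\to\frac12\|q\|_2^2.
\end{equation}
Let $b_h(\xi)$ be the upper right entry of the transform of $F$ at $z=e^{2\pi ih\xi}$ if $|\xi|\leq1/(2h)$, and put $b_h(\xi)=0$ otherwise.

\begin{lemma}\label{lemma:limit}
We have $b_h(\xi)\to b(\xi)$ as $h\to0$ for every $\xi\in\RR$. Moreover, $|b_h(\xi)|\leq\min(1,K/|\xi|)$ with a constant $K$ that depends only on $q$.
\end{lemma}

\begin{proof}
Fix $\xi$ and let $J_n=[nh,(n+1)h]$. The propagator of~\eqref{eq:ZS} over $J_n$ differs in norm from $I+\int_{J_n}X$ by at most $(\int_{J_n}|q|)^2$. The $n$-th factor of~\eqref{eq:def} differs from $I+hX(nh,\xi)$ by at most $|F_n|^2$. All propagators and all factors are unitary, so the two products differ by at most
\[
  \sum_n\Bigl(\int_{J_n}|q|\Bigr)^2+\sum_n|F_n|^2+h\int_\RR\|\partial_xX\|\,dx=O(h).
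\]
This proves the convergence.

For the bound, let $(a_n,b_n)$ be the product of the factors in~\eqref{eq:def} with indices at most $n$, and put $\gamma_n=\prod_{j\geq n}(1+|F_j|^2)^{-1/2}$. By~\eqref{eq:mult},
\[
  \gamma_{n+1}a_n=\gamma_n(a_{n-1}-b_{n-1}\overline{F_n}z^{-n}),\qquad
  \gamma_{n+1}b_n=\gamma_n(b_{n-1}+a_{n-1}F_nz^n).
\]
The second relation gives $b_h=\sum_nF_n\gamma_na_{n-1}z^n$. The first one gives $|\gamma_{n+1}a_n-\gamma_na_{n-1}|\leq|F_n|$. Summing by parts and using~\eqref{eq:riemann}, we get
\[
  |1-z|\,|b_h|\leq\sum_n|F_{n+1}-F_n|+\sum_n|F_n|^2=O(h),
\]
uniformly in $\xi$. It remains to note that $|1-z|\geq4h|\xi|$ for $|\xi|\leq1/(2h)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thma:line}]
Under the substitution $z=e^{2\pi ih\xi}$ the Haar measure on $\TT$ becomes $h\,d\xi$. The soliton mass of the sequence $F$ is non-negative, which means that $\int_\RR\log\cosh\artanh|b_h|\,d\xi\leq E/h$. By~\eqref{eq:riemann}, Lemma~\ref{lemma:limit} and Fatou's lemma we get $m\geq0$.

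Fix $\lambda>0$. Let $\tau_h(\lambda)$ be the quantity~\eqref{eq:tau} for the sequence $F$. By Lemma~\ref{lemma:limit} and dominated convergence,
\[
  \frac{\tau_h(\lambda)}h\to\tau(\lambda)\coloneqq\tfrac12\|q\|_2^2-\int_\RR\varphi_\lambda(|b|)\,d\xi=m+\int_\RR(\rho-\lambda)_+\,d\xi.
\]
Dividing~\eqref{eq:truncation} by $h$, we obtain
\[
  \sum_nh\Bigl(\frac{\arsinh(h|q(nh)|)}h-\frac{\tau_h(\lambda)}h\Bigr)_+^2\leq\int_\RR\min(\artanh|b_h|,\lambda)^2\,d\xi.
\]
Let $h\to0$. Fatou's lemma on the left and dominated convergence on the right give
\begin{equation}\label{eq:truncation_line}
  \int_\RR\bigl(|q|-\tau(\lambda)\bigr)_+^2\,dx\leq\int_\RR\min(\rho,\lambda)^2\,d\xi.
\end{equation}
Lemma~\ref{lemma:interpolation} with $u=(|q|-m)_+$ and $g=\rho$ now yields~\eqref{eq:B1}.

For $p=1$ this says that $\|q\|_\infty\leq m+\|\rho\|_1$. Since $\rho-\log\cosh\rho=\log(1+|b|)$, we get~\eqref{eq:B3}. The case of equality is checked in Section~\ref{subsec:sech}.

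To prove~\eqref{eq:B2}, put $m_1=\tau(1)$, $u=(|q|-m_1)_+$ and $g=\min(\rho,1)$. For $\lambda\leq1$ we have $\tau(\lambda)=m_1+\|(g-\lambda)_+\|_1$, so~\eqref{eq:hyp} is the same as~\eqref{eq:truncation_line}. For $\lambda>1$ the condition~\eqref{eq:hyp} is the same as for $\lambda=1$. Since $g\leq|b|/\tanh1$, Lemma~\ref{lemma:interpolation} gives
\[
  \bigl\|(|q|-m_1)_+\bigr\|_{p'}\leq\frac{e^{1/e}}{\tanh1}\|b\|_p\leq2\|b\|_p.
\]
Finally, $\varphi_1\geq0$ because $\log\cosh s\geq\max(0,s-\log2)$. Hence $0\leq m_1\leq\|q\|_2^2$, and
\[
  \bigl\|\min(|q|,m_1)\bigr\|_{p'}\leq m_1^{1-2/p'}\|q\|_2^{2/p'}\leq\|q\|_2^{2/p}.
\]
Adding the last two estimates we obtain~\eqref{eq:B2}.
\end{proof}

\section{Examples}\label{sec:examples}

\subsection{A single coefficient}

Assume that $F_n=0$ for $n\neq0$. Then $b=f_0$ is constant, $\rho=\sigma_0$ and $m=0$. Hence $\|\sigma\|_{p'}=\|\rho\|_p$ for all $p$, and the constant in Theorem~\ref{thma:sequences} cannot be made smaller than $1$.

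\subsection{Non-negative data}\label{subsec:positive}

Let $b$ be a Laurent polynomial with $0\leq b<1$ on $\TT$, and let $F$ be the sequence given by Lemma~\ref{lemma:inverse}. We claim that
\begin{equation}\label{eq:positive}
  F_0=\sinh\int_\TT\rho,
\end{equation}
so that Theorem~\ref{thma:sequences} with $p=1$ is an equality for every such $b$.

Let $o_\pm$ be polynomials without zeros in $\overline\DD$ such that $|o_\pm|^2=1\pm b$ on $\TT$, and put
\[
  B=\frac1{\sqrt2}\begin{pmatrix}o_+&o_-\\o_+&-o_-\end{pmatrix}.
\]
Then $BB^\dagger=W(b)=A_0A_0^\dagger$ on $\TT$. So $B^{-1}A_0$ and its inverse are holomorphic in $\overline\DD$ and unitary on $\TT$. By the maximum principle $B(0)^{-1}A_0(0)$ is unitary, that is, $A_0(0)A_0(0)^\dagger=B(0)B(0)^\dagger$. Since $|o_+(0)/o_-(0)|=\exp\int_\TT\rho$, the matrix $B(0)B(0)^\dagger$ is a positive multiple of $W(\tanh\int_\TT\rho)$. Comparing with Lemma~\ref{lemma:An} we get $f_0=\tanh\int_\TT\rho$, which is~\eqref{eq:positive}.

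Now let $N$ be large. Choose $b$ so that $\rho$ is close in $L^1(\TT)$ to $N$ times the indicator function of an arc of measure $1/N$. Then $\sigma_0$ is close to $1$. On the other hand, $\log|a|^{-2}\leq2\rho$, and the approximation can be made so good that
\[
  \int_\TT(\log|a|^{-2})^{p/2}=O(N^{p/2-1}).
\]
For $p<2$ this tends to zero. Thus $\rho$ cannot be replaced in Theorem~\ref{thma:sequences} by the function $(\log|a|^{-2})^{1/2}$ suggested by~\eqref{eq:direct}, whatever the constant.

\subsection{Hyperbolic secant potentials}\label{subsec:sech}

Let $q(x)=\alpha\sech x$ with $0\leq\alpha\leq1$. The scattering data of this potential were computed by Satsuma and Yajima~\cite{SY}. In our normalization their formula reads
\[
  |b(\xi)|=\sin(\pi\alpha)\sech(\pi^2\xi).
\]
For $0\leq\theta\leq\pi/2$ we have
\[
  \int_\RR\log(1+\cos\theta\,\sech s)\,ds=\frac{\pi^2}4-\theta^2,
\]
since both sides vanish at $\theta=\pi/2$ and have derivative $-2\theta$. Taking $\theta=\pi|\frac12-\alpha|$ we get $\int_\RR\log(1+|b|)\,d\xi=\alpha-\alpha^2$. We also have $\frac12\|q\|_2^2=\alpha^2$. Thus both sides of~\eqref{eq:B3} are equal to $\alpha$. This family joins the linear regime $\alpha\to0$ to the pure soliton $\alpha=1$, and it includes the potential with a spectral singularity at $\alpha=1/2$.

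\subsection{Quantum signal processing}

Let $P$ be a real even function on $[-1,1]$ with $|P|\leq1$ that satisfies the Szeg\H o condition. In~\cite{AMT,ALMTW} its phase factors $\psi_0,\psi_1,\ldots\in(-\pi/2,\pi/2)$ are defined by requiring that the sequence $F_n=i\tan\psi_{|n|}$ has $a^*$ outer and $b(e^{2i\theta})=iP(\cos\theta)$. Since $|\psi|\leq\arsinh|\tan\psi|$, Theorem~\ref{thma:sequences} gives
\[
  \bigl\|(\psi_{|n|})_{n\in\ZZ}\bigr\|_{\ell^{p'}}\leq C_p\Bigl(\frac2\pi\int_0^1\frac{(\artanh|P(x)|)^p}{\sqrt{1-x^2}}\,dx\Bigr)^{1/p},\qquad1\leq p\leq2,
\]
with no assumption on the distance from $\|P\|_\infty$ to $1$.

\end{document}
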